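\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}

\title{On the Nonvanishing of Quadratic Twists\\ of Level One Eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
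This paper concerns the central values $L(f,D,k)$ of quadratic twists of Hecke eigenforms $f$ of weight $2k$ on $\SL_2(\ZZ)$. We prove that for every large $k$ there is a single eigenform for which all twists with root number $+1$ and $|D|\le k^{0.51}$ have nonzero central value. For almost all $k$ the range extends to $|D|\le k^{1-\varepsilon}$. Recent work of Xue gives the range $|D|\ll k^{1/3}$. We also prove that at least $k^{1-\varepsilon}$ eigenforms have nonzero central value for any one such twist with $|D|\le\exp(k^{\delta})$, where $\delta=\delta(\varepsilon)>0$. The proofs use congruences modulo large primes for forms of half-integral weight.
\end{abstract}

\section{Introduction}

\subsection{Central values of quadratic twists}

Let $\B_{2k}$ be the set of normalized Hecke eigenforms $f=\sum a_f(n)q^n$ in the space $S_{2k}$ of cusp forms of weight $2k$ on $\SL_2(\ZZ)$. It has $k/6+O(1)$ elements. For a fundamental discriminant $D$ (we allow $D=1$) with Kronecker character $\chi_D$, put
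\[
L(f,D,s):=\sum_{n\ge1}\frac{\chi_D(n)a_f(n)}{n^s}.
\]
This function is entire and its center is $s=k$. Its root number is $+1$ exactly when $D$ belongs to
\[
\D_k:=\{D\text{ fundamental}:(-1)^kD>0\},
\]
and for all other $D$ the central value is zero.

The nonvanishing of central values as $f$ varies has long been studied by means of mollified moments, as in the work of Iwaniec and Sarnak \cite{IS} and of Luo \cite{Luo}. For several twists at once, Michel and VanderKam \cite{MV} treated three fixed twists of forms of weight $2$ and large prime level.

In level one, stronger results have recently come from congruences modulo $2$. Jin \cite{Jin} proved that $L(f,D,k)\ne0$ for every $f$ when $D\in\D_k$ is one of $1,5,13,29,-3,-11,-19$. Xue \cite{Xue} obtained the same conclusion for explicit families of discriminants. For a general $D\in\D_k$, with odd part $D'$, he proved that
\begin{equation}\label{XueBound}
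\#\{f\in\B_{2k}:L(f,D,k)=0\}\le\tfrac98\sqrt{|D'|(2k+1)}.
\end{equation}

These results leave two questions of uniformity.
\begin{enumerate}
\item How large may $X$ be if some $f\in\B_{2k}$ is to satisfy $L(f,D,k)\ne0$ for all $D\in\D_k$ with $|D|\le X$? Summing \eqref{XueBound} over $D$ allows $X$ to be a small multiple of $k^{1/3}$.
\item How many central values are nonzero when $D$ is much larger than the weight? The bound \eqref{XueBound} is trivial once $|D'|\ge k$.
\end{enumerate}

\subsection{Simultaneous nonvanishing}

Our first theorem addresses the first question.

\begin{theorem}\label{Simultaneous}
Say that $k$ \emph{has range} $X$ if some $f\in\B_{2k}$ satisfies $L(f,D,k)\ne0$ for every $D\in\D_k$ with $|D|\le X$. Then the following are true.
\begin{enumerate}
\item[(1)] Every sufficiently large $k$ has range $k^{0.51}$.
\item[(2)] For each $\varepsilon>0$, the integers $k$ that have range $k^{1-\varepsilon}$ have density one.
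\item[(3)] Infinitely many $k$ have range $k/(2\log^2k)$.
\end{enumerate}
\end{theorem}

The eigenform is singled out by a congruence. Let $g_f=\sum c_f(n)q^n$ be an eigenform in the Kohnen plus space corresponding to $f$, and let $h(-d)$ be the class number of discriminant $-d$. For each prime $\ell$ we fix an isomorphism $\CC\cong\overline{\QQ}_\ell$. Congruences between algebraic integers are taken modulo the maximal ideal.

\begin{theorem}\label{Congruence}
Let $\ell\ge5$ be prime, and suppose that there are integers $j,t$ with
\begin{equation}\label{Admissible}
k=\frac{\ell+1}{2}+j(\ell+1)+t(\ell-1),\qquad 1\le j\le\frac{\ell-3}{2},\quad 0\le t\le\frac{\ell-3}{2}.
\end{equation}
Then the following are true.
\begin{enumerate}
\item[(1)] Exactly one $f\in\B_{2k}$ satisfies $a_f(p)\equiv p^{2j}(1+p)$ for all primes $p\ne\ell$.
\item[(2)] For this $f$, we may scale $g_f$ to have coefficients in $\ZZ_\ell$ with
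\[
c_f(|D|)\equiv|D|^j\,h(-\ell|D|)\pmod\ell\qquad\text{for all }D\in\D_k\text{ with }\ell\nmid D.
\]
\item[(3)] For this $f$, we have $L(f,D,k)\ne0$ for all $D\in\D_k$ with $|D|\le\ell/\log^2\ell$.
\end{enumerate}
\end{theorem}

\begin{example}
Take $\ell=5$, $j=1$ and $t=0$, so that $k=9$. Here
\[
g_f=q^3-2q^4-16q^7+36q^8+99q^{11}-\cdots.
\]
The last two rows of the following table agree modulo $5$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$D$ & $-3$ & $-4$ & $-7$ & $-8$ & $-11$\\ \hline
$c_f(|D|)$ & $1$ & $-2$ & $-16$ & $36$ & $99$\\ \hline
$|D|\,h(-5|D|)$ & $6$ & $8$ & $14$ & $16$ & $44$\\ \hline
\end{tabular}
\end{center}
\end{example}

\subsection{Twists of very large conductor}

For the second question, define
\[
N(k,D):=\#\{f\in\B_{2k}:L(f,D,k)\ne0\}.
\]

\begin{theorem}\label{Count}
There is an absolute constant $C>1$ with the following property. Let $k\ge3$ and $D\in\D_k$, and put $\LL:=C\log(k|D|)$ and $u:=\log k/\log\LL$. If $u\ge2$, then
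\[
N(k,D)\ge k^{\,1-\frac{4+2\log_2u}{u}}.
\]
\end{theorem}

Here $\log_2$ is the logarithm to base $2$. The exponent tends to $1$ as $u\to\infty$, which gives the following corollary.

\begin{corollary}\label{CountCor}
There is a constant $c>0$, and for each $\varepsilon>0$ a constant $\delta>0$, such that the following are true for $k$ large in terms of $\varepsilon$ and all $D\in\D_k$.
\begin{enumerate}
\item[(1)] If $|D|\le\exp(k^\delta)$, then $N(k,D)\ge k^{1-\varepsilon}$.
\item[(2)] If $|D|\le\exp(c\sqrt k)$, then $N(k,D)\ge1$.
\end{enumerate}
\end{corollary}

\begin{remark}
We record how these results and their proofs relate to earlier work.
\begin{enumerate}
\item The use of Eisenstein congruences to compare central values with class numbers is due to Mazur \cite{Maz}. For congruences with Cohen's Eisenstein series, see Kohnen and Zagier \cite{KZ} and Datskovsky and Guerzhoy \cite{DG}. The series of weight $\ell/2+1$ used below was studied modulo $\ell$ by Balog, Darmon and Ono \cite{BDO}. What makes Theorem \ref{Congruence} apply to many twists at once is the uniqueness in part (1).
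\item Jiang and Zhang \cite{JZ} iterate the theta operator on Eisenstein series modulo a prime to show that Siegel Poincar\'e series are nonzero for $\det T\le\exp(c\sqrt k)$. Lemma \ref{Base}, which gives Corollary \ref{CountCor} (2), is the half-integral weight version of that argument. The passage from one eigenform to $k^{1-\varepsilon}$ eigenforms requires the recursion of Section \ref{SecCount}.
\item When $|D'|=o(k)$, the bound \eqref{XueBound} is stronger than Theorem \ref{Count}. It has been speculated that $N(k,D)=\#\B_{2k}$ for every $D\in\D_k$ (see \cite{KLNNX}). We do not prove this.
\end{enumerate}
\end{remark}

Section \ref{SecBack} collects the facts we need about modular forms. In Section \ref{SecCong} we prove Theorem \ref{Congruence}. In Section \ref{SecPrimes} we find large primes satisfying \eqref{Admissible}, which proves Theorem \ref{Simultaneous}. Section \ref{SecCount} proves Theorem \ref{Count}.

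\section{Background}\label{SecBack}

\subsection{The Kohnen plus space}

For $k\ge2$, let $M^+_{k+1/2}$ be the space of modular forms $g=\sum c(n)q^n$ of weight $k+\frac12$ on $\Gamma_0(4)$ with $c(n)=0$ unless $(-1)^kn\equiv0,1\pmod4$. Let $S^+_{k+1/2}$ be its subspace of cusp forms. For such $n$ and any prime $p$, the $n$th coefficient of $g|T^+(p^2)$ is
\begin{equation}\label{Hecke}
c(p^2n)+\left(\frac{(-1)^kn}{p}\right)p^{k-1}c(n)+p^{2k-1}c(n/p^2).
\end{equation}
For $D\in\D_k$, the Shimura lift $\Sh_D:S^+_{k+1/2}\to S_{2k}$ is
\begin{equation}\label{Shimura}
\Sh_Dg:=\sum_{n\ge1}\sum_{d\mid n}\chi_D(d)\,d^{k-1}\,c\left(|D|n^2/d^2\right)q^n.
\end{equation}

Cohen \cite{Coh} constructed Eisenstein series $H_k=\sum H(k,n)q^n\in M^+_{k+1/2}$. They have $H(k,0)=\zeta(1-2k)$, and for $D\in\D_k$ and $n\ge1$,
\begin{equation}\label{Cohen}
H(k,|D|n^2)=L(1-k,\chi_D)\sum_{d\mid n}\mu(d)\chi_D(d)\,d^{k-1}\sigma_{2k-1}(n/d).
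\end{equation}
Each $H_k$ has rational coefficients with bounded denominators. We fix a positive integer $M_0$ that clears the denominators of $H_2$, $H_3$ and $H_5$. We write $\Theta:=\sum_{n\in\ZZ}q^{n^2}$, and $E_w$ for the level one Eisenstein series of weight $w$ with constant term $1$.

\begin{theorem}[Kohnen \cite{Koh}, Kohnen--Zagier \cite{KZ}]\label{Kohnen}
For $k\ge2$ the following are true.
\begin{enumerate}
\item[(1)] We have $M^+_{k+1/2}=\CC H_k\oplus S^+_{k+1/2}$, and $H_k|T^+(p^2)=(1+p^{2k-1})H_k$ for all $p$.
\item[(2)] The space $S^+_{k+1/2}$ has a basis $\{g_f:f\in\B_{2k}\}$ with $g_f|T^+(p^2)=a_f(p)g_f$ for all $p$.
\item[(3)] If $D\in\D_k$, then $\Sh_Dg_f=c_f(|D|)f$, and $c_f(|D|)\ne0$ if and only if $L(f,D,k)\ne0$.
\item[(4)] The space $M^+_{k+1/2}$ is spanned by the products $E_4(4z)^aE_6(4z)^bH$ of weight $k+\frac12$ with $H\in\{\Theta,H_2,H_3,H_5\}$.
\end{enumerate}
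\end{theorem}

By (1), a form in $M^+_{k+1/2}$ is cuspidal exactly when its constant term vanishes. Thus by (4), $S^+_{k+1/2}$ has a basis with integer coefficients. By (3), $N(k,D)$ is the rank of $\Sh_D$.

\subsection{Modular forms modulo $\ell$}

Let $\ell\ge5$ be prime and let $\theta:=q\,\frac{d}{dq}$. We use the theory of Serre and Swinnerton-Dyer \cite{SD} for level one forms over $\overline\FF_\ell$. We have $E_{\ell-1}\equiv1\pmod\ell$. The weights in which a given nonzero $q$-series $F$ occurs are congruent modulo $\ell-1$, and the least of them is the \emph{filtration} $w(F)$. The series $\theta F$ is again a modular form, and
\begin{equation}\label{Filtration}
w(\theta F)\le w(F)+\ell+1,\quad\text{with equality if }\ell\nmid w(F).
\end{equation}
In particular, $\theta F\ne0$ if $\ell\nmid w(F)$. For $e\ge1$, the action of $\theta^e$ modulo $\ell$ depends only on $e$ modulo $\ell-1$.

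The next lemma raises the weight of a form in the plus space.

\begin{lemma}\label{Raise}
Let $r\ge2$, and let $g\in M^+_{r+1/2}$ have coefficients in $\ZZ_{(\ell)}$. Suppose that $k=r+j(\ell+1)+t(\ell-1)$ with integers $j\ge1$ and $t\ge0$. Then some $G\in S^+_{k+1/2}$ with coefficients in $\ZZ_{(\ell)}$ satisfies the following congruences modulo $\ell$.
\begin{enumerate}
\item[(1)] We have $G\equiv\theta^jg$.
\item[(2)] For $p\ne\ell$, we have $G|T^+(p^2)\equiv p^{2j}\,\theta^j\big(g|T^+(p^2)\big)$.
\item[(3)] If $g$ is a cusp form and $D\in\D_k$, then $\Sh_DG\equiv|D|^j\,\theta^{k-r}\Sh_Dg$.
\end{enumerate}
Such $j$ and $t$ exist whenever $k-r$ is even and at least $(\ell^2-1)/2$.
\end{lemma}

\begin{proof}
Put $A:=E_{\ell-1}(4z)$. The Rankin--Cohen bracket
\[
\left(r+\tfrac12\right)g\,\theta A-(\ell-1)A\,\theta g
\]
is a cusp form of weight $r+(\ell+1)+\frac12$ by \cite[Theorem 7.1]{Coh}. It lies in the plus space because $A$ is a series in $q^4$. It is congruent to $\theta g$ because $A\equiv1$. Applying this construction $j$ times and multiplying by $A^t$ gives (1).

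Since $k\equiv r+2j\pmod{\ell-1}$, we have $d^{k-1}\equiv d^{2j}d^{r-1}\pmod\ell$ for every integer $d$. Substituting $n^jc(n)$ for $c(n)$ in \eqref{Hecke} and \eqref{Shimura} now gives (2) and (3).

For the last claim, choose $1\le j\le\frac{\ell-1}2$ with $2j\equiv k-r\pmod{\ell-1}$. Then $k-r-j(\ell+1)$ is a non-negative multiple of $\ell-1$.
\end{proof}

\subsection{Cohomology}\label{SecCohom}

We recall some facts from Ash and Stevens \cite{AS}. Let $\Gamma=\SL_2(\ZZ)$. Let $V_n$ be the $\GL_2(\FF_\ell)$-module of homogeneous polynomials of degree $n$ in $\FF_\ell[X,Y]$, with $V_n=0$ for $n<0$. For any finite-dimensional $\FF_\ell[\GL_2(\FF_\ell)]$-module $V$, the Hecke operators $T_p$ with $p\ne\ell$ act on $H^1(\Gamma,V)$, compatibly with long exact sequences. Replacing $V$ by $V\otimes\det^i$ multiplies $T_p$ by $p^i$.

The polynomial $P:=X^\ell Y-XY^\ell$ transforms by the determinant. Evaluation embeds $V_n/PV_{n-\ell-1}$ in the module $I_n$ of functions on $\FF_\ell^2\setminus\{0\}$ that are homogeneous of degree $n$. If $n\equiv s\pmod{\ell-1}$ with $0\le s\le\ell-2$, then the composition factors of $I_n$ are
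\begin{equation}\label{Factors}
V_s\qquad\text{and}\qquad V_{\ell-1-s}\otimes{\det}^s.
\end{equation}

Let $n\ge2$ be even, and write $V_n(R)$ for the same space of polynomials over a ring $R$. By the Eichler--Shimura isomorphism, $H^1(\Gamma,V_n(\CC))$ contains the eigenvalue system of each $f\in\B_{n+2}$ twice, the system $1+p^{n+1}$ once, and nothing else. Since $\Gamma$ has a free subgroup of index $12$, its $H^2$ vanishes on $\ZZ_\ell$-modules. Hence
\[
H^1(\Gamma,V_n)=H^1(\Gamma,V_n(\ZZ_\ell))\otimes\FF_\ell.
\]
So the generalized eigenspaces of $H^1(\Gamma,V_n)$ contain the reductions of these systems with at least these multiplicities. If $n\le\ell-1$, then $H^0(\Gamma,V_n)=0$, so $H^1(\Gamma,V_n(\ZZ_\ell))$ is torsion-free and the count is exact. Finally, $H^1(\Gamma,V_0)=0$.

\section{Proof of Theorem \ref{Congruence}}\label{SecCong}

\subsection{A multiplicity one statement}

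We first rule out cusp forms of small weight.

\begin{lemma}\label{LowWeight}
Suppose that $\kappa\le\ell+1$ and $\kappa\equiv2e+2\pmod{\ell-1}$. Then no $f\in\B_\kappa$ satisfies $a_f(p)\equiv p^e(1+p)$ for all $p\ne\ell$.
\end{lemma}

\begin{proof}
Suppose that $F$ is the reduction of such a form. The Hecke relations give $a_f(n)\equiv n^e\sigma_1(n)$ for $\ell\nmid n$. Let $E=-\frac1{24}+\sum_{n\ge1}\sigma_1(n)q^n$ be the reduction of $-E_{\ell+1}/24$. Then $\theta F=\theta^iE$, where $1\le i\le\ell-1$ and $i\equiv e+1\pmod{\ell-1}$.

There are no nonzero forms of weight $2$, so every nonzero form of weight $\ell+1$ has filtration $\ell+1$. By \eqref{Filtration}, we obtain
\[
(i+1)(\ell+1)=w(\theta^iE)=w(\theta F)\le\kappa+\ell+1.
\]
This forces $i=1$ and $\kappa=\ell+1$. Now $F-E$ has weight $\ell+1$ and nonzero constant term, so its filtration is prime to $\ell$. This contradicts $\theta(F-E)=0$.
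\end{proof}

\begin{proposition}\label{MultOne}
If \eqref{Admissible} holds, then at most one $f\in\B_{2k}$ satisfies $a_f(p)\equiv p^{2j}(1+p)$ for all $p\ne\ell$.
\end{proposition}

\begin{proof}
Put $c:=2j$ and $n:=2k-2$, so that $n\equiv2c\pmod{\ell-1}$. For a module $V$, let $d(V)$ be the dimension of the generalized eigenspace of $H^1(\Gamma,V)$ for the system $p^c(1+p)$. This function is subadditive in short exact sequences. Each eigenform in question contributes $2$ to $d(V_n)$, so it suffices to show that $d(V_n)\le3$. In the rest of the proof, congruences are modulo $\ell-1$.

We first consider a composition factor $V_a\otimes\det^e$ of $V_n$, where $0\le a\le\ell-1$. The action of the scalar matrices shows that $a+2e\equiv2c$, and in particular $a$ is even. By Lemma \ref{LowWeight}, cusp forms of weight $a+2$ do not contribute to $d(V_a\otimes\det^e)$. For $a\ge2$, the Eisenstein system is $p^e+p^{e+a+1}$. By the independence of characters, it equals $p^c+p^{c+1}$ only if $\{e,e+a+1\}\equiv\{c,c+1\}$. Therefore $d(V_a\otimes\det^e)\le1$, and it is zero unless
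\begin{equation}\label{TwoCases}
a=\ell-1\text{ and }e\equiv c,\qquad\text{or}\qquad a=\ell-3\text{ and }e\equiv c+1.
\end{equation}

We now filter $V_n$ by the submodules $P^iV_{n-i(\ell+1)}$. The $i$th graded piece embeds in $I_{n-2i}\otimes\det^i$. Let $s\equiv n-2i$ with $0\le s\le\ell-2$. By \eqref{Factors}, the composition factors of this piece are among
\[
V_s\otimes{\det}^i\qquad\text{and}\qquad V_{\ell-1-s}\otimes{\det}^{i+s}.
\]
By \eqref{TwoCases}, the first can contribute only if $i\equiv c+1$. The second can contribute only if $s=0$ and $i\equiv c$, or if $s=2$ and $i\equiv c-1$. So each piece contributes at most $1$, and only when $i\equiv c-1$, $c$ or $c+1$.

By \eqref{Admissible} we have $n<(2j+2t+1)(\ell+1)$. Hence the nonzero pieces have
\[
0\le i\le c+2t\le c+\ell-3.
\]
Since $2\le c\le\ell-3$, the only integers in this interval that lie in those three classes are $c-1$, $c$ and $c+1$. Thus $d(V_n)\le3$.
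\end{proof}

\subsection{Cohen's series and class numbers}

\begin{lemma}\label{Kummer}
Let $r=(\ell+1)/2$. Then $H_r$ has coefficients in $\ZZ_{(\ell)}$. For $D\in\D_r$ with $\ell\nmid D$, we have $H(r,|D|)\equiv h(-\ell|D|)\pmod\ell$.
\end{lemma}

\begin{proof}
The constant term $\zeta(-\ell)$ is $\ell$-integral because $\ell-1\nmid\ell+1$. Let $D\in\D_r$, let $\omega$ be the Teichm\"uller character, and let $\psi$ be the primitive character attached to $\chi_D\omega^r$. Then $\psi$ is even, its conductor is not divisible by $\ell^2$, and it is nontrivial because $\psi^2=\omega^2$ on integers prime to $\ell D$.

By \cite[Theorem 5.11 and Corollary 5.13]{Was}, the values of the Kubota--Leopoldt function $L_\ell(s,\psi)$ at integers are $\ell$-integral and congruent to one another modulo $\ell$, and
\[
L_\ell(1-r,\psi)=\big(1-\chi_D(\ell)\ell^{r-1}\big)L(1-r,\chi_D).
\]
By \eqref{Cohen}, this proves the integrality.

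If $\ell\nmid D$, then $\psi\omega^{-1}=\chi_D\left(\frac{\cdot}{\ell}\right)$ is the odd quadratic character of conductor $\ell|D|>4$. It vanishes at $\ell$, and so $L_\ell(0,\psi)=L(0,\chi_{-\ell|D|})=h(-\ell|D|)$.
\end{proof}

\subsection{Completing the proof}

Let $r=(\ell+1)/2$, and note that $\D_r=\D_k$. Apply Lemma \ref{Raise} to $g=H_r$. By Theorem \ref{Kohnen} (1), the resulting cusp form satisfies
\[
G|T^+(p^2)\equiv p^{2j}(1+p^\ell)G\equiv p^{2j}(1+p)G\pmod\ell\qquad(p\ne\ell).
\]
By Lemma \ref{Kummer}, its $|D|$th coefficient is congruent to $|D|^jh(-\ell|D|)$ for $D\in\D_k$ prime to $\ell$. One of $1$ and $-3$ lies in $\D_k$. For this $D$, Dirichlet's class number formula gives $h(-\ell|D|)\le\varphi(\ell|D|)/2<\ell$. Hence $G\not\equiv0\pmod\ell$.

Let $\mathcal M\subset\ZZ_\ell[[q]]$ be the $\ZZ_\ell$-span of the forms in $S^+_{k+1/2}$ with integer coefficients. The operators $T^+(p^2)$ with $p\ne\ell$ generate a finite commutative $\ZZ_\ell$-algebra acting on $\mathcal M$, and this algebra is a product of local rings. The eigenvalues of $G$ modulo $\ell$ define a maximal ideal $\mathfrak m$. The localization $\mathcal M_{\mathfrak m}$ is a direct summand of $\mathcal M$, and its reduction contains the nonzero reduction of $G$.

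By Theorem \ref{Kohnen} (2), the rank of $\mathcal M_{\mathfrak m}$ is the number of $f\in\B_{2k}$ with $a_f(p)\equiv p^{2j}(1+p)$ for all $p\ne\ell$. By Proposition \ref{MultOne}, this rank is exactly one, which proves (1). A generator of $\mathcal M_{\mathfrak m}$ is a multiple of $g_f$, and we may choose it to be congruent to $G$. This proves (2).

For (3), let $D\in\D_k$ with $|D|\le\ell/\log^2\ell$, and put $d:=\ell|D|$. Then $\ell\nmid D$. The class number formula and the bound $L(1,\chi_{-d})\le\log d+2$ give
\[
h(-d)\le\frac{\sqrt d}{\pi}(\log d+2)\le\frac{\ell}{\pi}\left(2+\frac{2-2\log\log\ell}{\log\ell}\right)<\frac{3\ell}{\pi}<\ell.
\]
Thus $c_f(|D|)\ne0$ by (2), and Theorem \ref{Kohnen} (3) gives $L(f,D,k)\ne0$. \qed

\section{Proof of Theorem \ref{Simultaneous}}\label{SecPrimes}

Call a prime $\ell\ge5$ \emph{admissible} for $k$ if \eqref{Admissible} has a solution. By Theorem \ref{Congruence} (3), it remains to find large admissible primes. We use the following criterion.

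\begin{lemma}\label{Criterion}
Let $\ell\equiv2k-1\pmod4$ be prime. If there is an odd integer $b\le\ell-2$ with $|2k-b\ell|\le b-6$, then $\ell$ is admissible for $k$.
\end{lemma}

\begin{proof}
Put $v:=b(\ell+1)/2-k$. The congruence on $\ell$ shows that $v$ is even, and the inequality shows that $3\le v\le b-3$. Then $t=v/2$ and $j=(b-v-1)/2$ satisfy \eqref{Admissible}.
\end{proof}

\subsection{All large weights}

Write $e(x):=e^{2\pi ix}$. Sums of the following kind were estimated by Granville and Ramar\'e \cite{GR}. We include a proof because we need a twist by a character modulo $4$.

\begin{lemma}\label{ExpSum}
Let $\chi$ be a character modulo $4$, and suppose that $F:=x/Y$ satisfies $Y^{1/2}\le F\le Y\log^2Y$. Then for every $\varepsilon>0$ we have
\[
\sum_{Y<n\le2Y}\Lambda(n)\chi(n)e(x/n)\ll_\varepsilon Y^{23/24+\varepsilon}.
\]
\end{lemma}

\begin{proof}
For $\alpha\ne0$, the exponent pair $(\frac16,\frac23)$ (see \cite[Chapter 3]{GK}) gives
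\begin{equation}\label{Pair}
\sum_ne(\alpha/n)\ll(|\alpha|/L)^{1/6}L^{1/2}+L^2/|\alpha|.
\end{equation}
Here $n$ runs over a subinterval of $[L,2L]$, and it may be restricted to a class modulo $4$.

We apply Vaughan's identity \cite[Section 13.4]{IK} with both parameters equal to $Y^{1/3}$. It expresses our sum through $O(\log^2Y)$ sums
\[
S=\sum_{\substack{M<m\le2M,\ L<n\le2L\\ Y<mn\le2Y}}a_mb_n\,e\left(\frac{x}{mn}\right),\qquad ML\asymp Y,\quad a_m,b_n\ll Y^\varepsilon,
\]
which are of two types.

In the first type, $M\ll Y^{1/3}$ and $b_n$ is $\chi(n)$ or $\chi(n)\log n$. By \eqref{Pair} and partial summation,
\[
S\ll Y^{2\varepsilon}M\left(F^{1/6}L^{1/2}+L/F\right)\ll Y^{5/6+3\varepsilon}.
\]

In the second type, both variables are $\gg Y^{1/3}$, and by symmetry we may assume that $M\le L$. We apply the Cauchy--Schwarz inequality in $n$. For $m_1\ne m_2$ we then use \eqref{Pair} with $\alpha=x(1/m_1-1/m_2)$, for which $|\alpha|/L\asymp F|m_1-m_2|/M$. This gives
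\[
|S|^2\ll Y^{5\varepsilon}L\left(ML+M^2F^{1/6}L^{1/2}+\frac{M^2L}{F}\right)
\ll Y^{2+5\varepsilon}\left(\frac1M+\frac{F^{1/6}}{L^{1/2}}+\frac1F\right).
\]
Since $L\gg Y^{1/2}$, the right side is $\ll Y^{23/12+6\varepsilon}$. The lemma follows because $\varepsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Simultaneous} (1)]
Fix $\beta$ with $0.51<\beta<24/47$. Put
\[
Y:=k^\beta,\qquad\Delta:=\frac{k}{8Y^2},\qquad H:=\left\lceil\frac{\log Y}{\Delta}\right\rceil.
\]
Give weight $\Lambda(n)$ to each $n\in(Y,2Y]$ with $n\equiv2k-1\pmod4$. The total weight is $W\sim Y/2$.

For large $k$, Lemma \ref{ExpSum} applies with $x=\nu k$ for all $1\le\nu\le H$. By the Erd\H{o}s--Tur\'an inequality, the $n$ for which $k/n$ lies within $\Delta$ of $\frac12+\ZZ$ have total weight
\[
2\Delta W+O\left(W/H+Y^{23/24+\varepsilon}\right).
\]
We have $\Delta W\asymp Y^{1/\beta-1}$ and $1/\beta-1>23/24$. So for small $\varepsilon$ the main term dominates the error. It also dominates the weight $O(Y^{1/2})$ of the proper prime powers.

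Hence there are a prime $\ell\in(Y,2Y]$ with $\ell\equiv2k-1\pmod4$ and an odd integer $b$ with $|2k/\ell-b|\le2\Delta$. We then have
\[
\frac kY-1\le b\le\frac{2k}Y+1\qquad\text{and}\qquad|2k-b\ell|\le4Y\Delta=\frac k{2Y}.
\]
For large $k$, Lemma \ref{Criterion} shows that $\ell$ is admissible. Since $\ell/\log^2\ell>k^{0.51}$, the claim follows.
\end{proof}

\subsection{Almost all weights}

Here we use the standard mean square method for products in almost all short intervals.

\begin{proof}[Proof of Theorem \ref{Simultaneous} (2)]
We may assume that $\varepsilon<1/2$. Let $x$ be large, and consider the integers $k\in[x,2x]$ of one parity. Put
\[
B:=x^{\varepsilon/2},\qquad T:=100x/B,\qquad T_0:=(\log x)^{20}.
\]
Below, $b$ runs over the odd integers in $(B,2B]$, and $\ell$ runs over the primes in $(x/(2B),8x/B]$ with $\ell\equiv2k-1\pmod4$. These primes satisfy $\ell/\log^2\ell>k^{1-\varepsilon}$. Call $k$ \emph{exceptional} if none of them is admissible for $k$. It suffices to show that there are $o(x)$ exceptional $k$.

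Fix a smooth function $\phi\ge0$, supported in $[-1,1]$, with integral $1$. For $U\in\{T,T_0\}$ define
\[
\Phi_U(y):=\sum_{b,\ell}\frac{\log\ell}{b\ell}\,U\phi\big(U(y-\log(b\ell))\big).
\]
We use the prime number theorem in progressions modulo $4$, with its classical error term. Uniformly for $3x/2\le e^y\le5x$, it gives
\[
\Phi_{T_0}(y)=\left(\tfrac12+o(1)\right)\sum_b\frac1b\gg1.
\]

Suppose that $|e^y-2k|<1$ and $\Phi_T(y)\ne0$. Then some pair $b,\ell$ satisfies
\[
|2k-b\ell|\le1+10x/T\le b-6,
\]
so $k$ is not exceptional by Lemma \ref{Criterion}. Each exceptional $k$ therefore gives an interval of length $\gg1/x$ on which $\Phi_T=0$, and these intervals are disjoint. By Plancherel's theorem, the number of exceptional $k$ is
\[
\ll x\int_{\RR}|\Phi_T-\Phi_{T_0}|^2\,dy\ll x\int_{\RR}\big|\widehat\phi(\tau/T)-\widehat\phi(\tau/T_0)\big|^2\,|Z(\tau)Q(\tau)|^2\,d\tau,
\]
where $Z(\tau):=\sum_bb^{-1-i\tau}$ and $Q(\tau):=\sum_\ell\ell^{-1-i\tau}\log\ell$. Both $Z$ and $Q$ are $O(1)$.

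For $|\tau|\le T_0^{1/2}$, the difference of the transforms is $O(|\tau|/T_0)$. So this range contributes $O(T_0^{-1/2})$ to the integral. The range $|\tau|>x^2$ contributes $O(x^{-2})$ by the decay of $\widehat\phi$.

In the remaining range, the Kusmin--Landau and van der Corput estimates \cite[Chapter 2]{GK} give
\[
Z(\tau)\ll|\tau|^{-1}+B^{-\eta}\ll T_0^{-1/2}
\]
for some $\eta=\eta(\varepsilon)>0$. The mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK}, applied on intervals of length $T$, gives
\[
\int_{\RR}\frac{|Q(\tau)|^2}{(1+|\tau|/T)^2}\,d\tau\ll\left(T+\frac xB\right)\sum_\ell\frac{\log^2\ell}{\ell^2}\ll\log^2x.
\]
So this range contributes $O(T_0^{-1}\log^2x)$. Altogether there are $O_\varepsilon(x/\log^{10}x)$ exceptional $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Simultaneous} (3)]
For each prime $\ell\ge5$, take $j=1$ and $t=0$ in \eqref{Admissible}. Then $k=3(\ell+1)/2$, and so $k/2\le\ell\le k$. The claim follows from Theorem \ref{Congruence} (3).
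\end{proof}

\section{Proof of Theorem \ref{Count}}\label{SecCount}

Throughout this section $D$ is a fundamental discriminant. The integers $k$ and $r$ are at least $2$ and satisfy $D\in\D_k=\D_r$. All constants are absolute.

\subsection{One nonvanishing value}

\begin{lemma}\label{Base}
There is a constant $C_0$ such that $N(k,D)\ge1$ whenever $k\ge C_0\log^2(3|D|)$.
\end{lemma}

\begin{proof}
Take $r\in\{2,3\}$ and $g=M_0H_r$. The $|D|$th coefficient of $g$ is the integer $a=M_0L(1-r,\chi_D)$. By the functional equation, $a$ is nonzero and $a\ll|D|^{5/2}$.

The product of the primes in $(\sqrt k/2,\sqrt k]$ is $\exp((\frac12+o(1))\sqrt k)$. So if $C_0$ is large, one of these primes $\ell$ does not divide $aD$. Lemma \ref{Raise} gives a form in $S^+_{k+1/2}$ whose $|D|$th coefficient is congruent to $|D|^ja$, and so is nonzero. Hence $c_f(|D|)\ne0$ for some $f\in\B_{2k}$.
\end{proof}

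\subsection{A recursion in the weight}

Let $U_r\subset\ZZ[[q]]$ be the image under $\Sh_D$ of the forms in $S^+_{r+1/2}$ with integer coefficients. It is free of rank $N(r,D)$. For a prime $\ell$, let $\overline U_r$ be its image in $\FF_\ell[[q]]$, and put
\[
N_\ell(r,D):=\dim\overline U_r\le N(r,D).
\]
We first show that the ranks modulo $\ell$ in small weights add up in weight $k$.

\begin{lemma}\label{Additive}
Let $R\ge2$ be an integer, and let $\ell\nmid D$ be a prime with $2R+1<\ell\le\sqrt k$. Then
\[
N(k,D)\ge\sum_{r\le R}N_\ell(r,D).
\]
\end{lemma}

\begin{proof}
For $r\le R$ we have $k-r\ge(\ell^2-1)/2$. So Lemma \ref{Raise} (3) gives $\theta^{k-r}\overline U_r\subseteq\overline U_k$. It suffices to show that a relation $\sum_r\theta^{k-r}F_r=0$ with $F_r\in\overline U_r$ forces every $F_r$ to vanish.

Applying a suitable power of $\theta$ to this relation gives $\sum_r\theta^{R+1-r}F_r=0$. If $F_r\ne0$, then $w(F_r)=2r$, because $2r<\ell-1$. For $0\le i\le R-r$ we have $0<2r+i<\ell$. Thus equality holds in \eqref{Filtration} at each step, and
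\[
w(\theta^{R+1-r}F_r)=2r+(R+1-r)(\ell+1)=(R+1)(\ell+1)-r(\ell-1).
\]
These filtrations are distinct and congruent modulo $\ell-1$. So the term of largest filtration cannot be cancelled by the others.
\end{proof}

Next we show that little rank is lost on average over $\ell$.

\begin{lemma}\label{Height}
There is a constant $C_1$ such that
\[
\sum_{\ell\text{ prime}}\big(N(r,D)-N_\ell(r,D)\big)\log\ell\le C_1\,N(r,D)\,r\log(r|D|).
\]
\end{lemma}

\begin{proof}
Put $\rho:=N(r,D)\le r$. We may assume that $\rho\ge1$. Let $P_1,P_2,\dots$ be the products in Theorem \ref{Kohnen} (4) of weight $r+\frac12$, each multiplied by $M_0$. Their constant terms $e_i$ are nonzero integers of bounded size. The forms $e_1P_i-e_iP_1$ have integer coefficients and span $S^+_{r+1/2}$.

Each $P_i$ is a product of at most $r$ series from a fixed list, and each of these series has $n$th coefficient $O((n+1)^5)$. Hence the $n$th coefficients of our spanning forms are at most $(C_2(n+1))^{6r}$ in absolute value, for some constant $C_2$.

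Form the integer matrix whose rows list the first $r$ coefficients of the lifts $\Sh_D(e_1P_i-e_iP_1)$. These coefficients determine a form in $S_{2r}$, so the matrix has rank $\rho$. By \eqref{Shimura}, its entries are at most $\exp(O(r\log(r|D|)))$ in absolute value. So it has a nonzero $\rho\times\rho$ minor $J$ with
\[
\log|J|\ll\rho r\log(r|D|).
\]
Modulo $\ell$ the matrix has rank at most $N_\ell(r,D)$. Therefore $\ell^{\rho-N_\ell(r,D)}$ divides $J$ for every $\ell$, and the lemma follows.
\end{proof}

\begin{proposition}\label{Recursion}
There is a constant $c_1>0$ such that, if $R:=\lfloor c_1\sqrt k/\log(k|D|)\rfloor\ge2$, then
\[
N(k,D)\ge\frac12\sum_{r\le R}N(r,D).
\]
\end{proposition}

\begin{proof}
If $c_1$ is small, then $R\ge2$ forces $k$ to be large and $\log|D|$ to be at most a small multiple of $\sqrt k$. Consider the primes $\ell\nmid D$ in $(\sqrt k/2,\sqrt k]$. They all exceed $2R+1$, and the sum of their logarithms is at least $\sqrt k/4$.

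Summing Lemma \ref{Height} over $r\le R$, we find that one of these primes satisfies
\[
\sum_{r\le R}\big(N(r,D)-N_\ell(r,D)\big)\le\frac{4C_1R\log(k|D|)}{\sqrt k}\sum_{r\le R}N(r,D).
\]
The fraction is at most $\frac12$ if $c_1\le1/(8C_1)$. We conclude by Lemma \ref{Additive}.
\end{proof}

\subsection{Completing the proof}

Choose $C\ge\max\{2,\sqrt{C_0},10/c_1\}$, and let $k$, $\LL$ and $u$ be as in Theorem \ref{Count}. For $\LL^2\le y\le k$, define
\[
n(y):=\min\{N(r,D):y\le r\le k,\ r\equiv k\ (\mathrm{mod}\ 2)\}.
\]
By Lemma \ref{Base}, we have $n(y)\ge1$.

Suppose that $\LL^6\le y\le k$, and put $y':=\sqrt y/\LL\ge\LL^2$. Apply Proposition \ref{Recursion} with $k$ replaced by any integer in $[y,k]$ of the same parity. The corresponding $R$ is at least $10y'-1\ge9y'$. The interval $[y',9y']$ contains at least $2y'$ integers of each parity. Hence
\begin{equation}\label{Iterate}
n(y)\ge y'\,n(y').
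\end{equation}

Define $u_0:=u$ and $u_{i+1}:=u_i/2-1$, so that $u_i+2=2^{-i}(u+2)$. If $y=\LL^{u_i}$, then $y'=\LL^{u_{i+1}}$. Let $m$ be the largest index with $u_m\ge2$. Then $u_i\ge6$ for $i<m$, while $u_m<6$ and $2^m\le(u+2)/4\le u/2$.

Applying \eqref{Iterate} $m$ times gives $N(k,D)\ge\LL^{u_1+\cdots+u_m}$, where
\[
u_1+\cdots+u_m=u-u_m-2m>u-4-2\log_2u.
\]
Since $\LL=k^{1/u}$, this proves Theorem \ref{Count}. \qed

\end{document}
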